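\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\SL}{\ensuremath{\mathrm{SL}}}
\newcommand{\SLNG}{\ensuremath{\mathrm{SL[NG]}}}
\newcommand{\SLBG}{\ensuremath{\mathrm{SL[BG]}}}
\newcommand{\SLOG}{\ensuremath{\mathrm{SL[1G]}}}
\newcommand{\Alt}[1]{\ensuremath{\mathrm{SL[NG},#1]}}
\newcommand{\ATLS}{\ensuremath{\mathrm{ATL}^*}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\Glob}{\mathsf{G}\,}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\bind}[1]{\flat_{#1}}

\begin{document}

\title{Prenex Normal Form and Quantifier Alternation in Strategy Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
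\emph{Strategy Logic} (\SL) adds to LTL variables that range over the strategies
of a game and can be quantified anywhere in a formula. We prove that every \SL{}
formula has an equivalent prenex form over the same games. It follows that the
\emph{Nested-Goal} fragment has the full expressive power of \SL, and we show
that the \emph{Boolean-Goal} fragment does not. This settles the two upper
inclusions in the standard chain of fragments of the logic. We also determine
the quantifier-alternation hierarchy of the Nested-Goal fragment. It is strict
over concurrent games, while over turn-based games one alternation is necessary
and suffices for all of \SL.
\end{abstract}

\section{Introduction}

Logics for strategic reasoning describe what the agents of a system can enforce.
In \emph{Alternating-Time Temporal Logic} (\ATLS)~\cite{AHK02}, strategies are
implicit and each of them serves a single goal. Chatterjee, Henzinger, and
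Piterman~\cite{CHP10} turned them into explicit objects of quantification for
two-player turn-based games. Mogavero, Murano, and Vardi~\cite{MMV10} then
defined \emph{Strategy Logic} (\SL) for concurrent games. In \SL, strategy
quantifiers, temporal operators, and the bindings of agents to strategies can be
nested freely, so that notions such as Nash and subgame-perfect equilibria have
direct formalisations.

To understand the cost of this freedom, Mogavero, Murano, Perelli, and
Vardi~\cite{MMPV14} introduced three fragments. In \emph{Nested-Goal} \SL{}
(\SLNG), quantifiers come in prefixes, and each prefix must bind all the free
variables of its scope. A quantifier under a temporal operator therefore cannot
refer to a strategy chosen outside that operator. \emph{Boolean-Goal} \SL{}
(\SLBG) also forbids an agent to switch between the quantified strategies during
a play, and \emph{One-Goal} \SL{} (\SLOG) allows only one goal per prefix. The
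resulting chain is
\[
  \ATLS < \SLOG < \SLBG \le \SLNG \le \SL,
\]
where the two strict inclusions are proved in~\cite{MMPV14,MMPV17}. To our
knowledge, it has remained open whether the other two are strict. The usual
decision problems do not tell these logics apart: already for \SLBG,
satisfiability is undecidable~\cite{MMPV17} and model checking is
non-elementary~\cite{BGM15}.

The last inclusion raises the question of whether quantifiers can be moved out
of temporal operators. For quantifiers over \emph{propositions} they can, both
in linear time~\cite{SVW87} and in branching time~\cite{LM14}: a fresh
proposition marks the position at which the inner formula is evaluated. A
strategy, however, writes nothing on the game. It has no effect at a state with
one successor, and its effect elsewhere may be invisible to the formula. The
known simulations of propositional quantifiers by
strategies~\cite{MMPV14,BGM15,LM15} rely on games built for that purpose. They
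transfer complexity bounds, but do not give equivalences over all games.

In this work, we show that \SL{} nevertheless has a prenex normal form, and hence
that $\SLNG \equiv \SL$. Not every position of a play can be marked by
strategies, but it is enough to mark the \emph{first} position at which a given
formula holds, and this is always possible. A simple counting property then
separates \SLBG{} from \SLNG.

We next use the normal form to study quantifier alternation. Over concurrent
games, each further alternation adds expressive power. Over turn-based games,
every \SL{} sentence is equivalent to a nested-goal sentence with one
alternation, and one is needed. The collapse is an analogue of the normal form
that tree automata provide for \emph{Monadic Second-Order Logic}
(MSO)~\cite{Rab69}. Its proof uses the automata of Walukiewicz~\cite{Wal02}, and
it adapts to strategies an idea of Potthoff and Thomas~\cite{PT93}, who code the
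inner nodes of a tree by its leaves.

\section{Background}
\label{sec:background}

We fix finite non-empty sets $AP$ of atomic propositions and $Ag$ of agents, and
an infinite set of variables. The symbol $\oplus$ denotes exclusive disjunction.

\smallskip\noindent\textbf{Games.}
A \emph{(concurrent) game} consists of countable non-empty sets $Ac$ of actions
and $St$ of states, an initial state, a labelling $St \to 2^{AP}$, and a
transition function $\tau \colon St \times Ac^{Ag} \to St$. It is
\emph{turn-based} if each state $s$ has an \emph{owner} $a \in Ag$ such that
$\tau(s,d)$ depends only on $d(a)$.

The \emph{nodes} of a game are its finite paths of states from the initial
state. They form a tree, in which a decision $d \in Ac^{Ag}$ \emph{selects} the
child $v \cdot \tau(s,d)$ of a node $v$ ending in $s$. A node inherits the label
and the owner of its last state. The subtree of $v$ includes $v$.

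A \emph{strategy} maps nodes to actions, and an \emph{assignment} $\chi$ maps
variables and agents to strategies. The \emph{play} of $\chi$ from $v$ is the
sequence $\pi_0 \pi_1 \cdots$ in which $\pi_0 = v$ and $\pi_{i+1}$ is the child
of $\pi_i$ selected by $a \mapsto \chi(a)(\pi_i)$.

\smallskip\noindent\textbf{Strategy Logic.}
The formulas of \SL{} are given by
\[
  \varphi ::= p \mid \neg\varphi \mid \varphi \wedge \varphi \mid \X\varphi \mid
  \varphi \Until \varphi \mid \exists x\,\varphi \mid (a,x)\varphi,
\]
where $p \in AP$, $a \in Ag$, and $x$ is a variable. We use $\forall$,
$\mathsf{F}$, and $\mathsf{G}$ as the usual abbreviations. A formula is evaluated
at a node under an assignment. Atoms and Boolean connectives are standard. If
$\pi$ is the play of $\chi$ from $v$, then:
\begin{itemize}
\item $\chi,v \models \X\varphi$ iff $\chi,\pi_1 \models \varphi$;
\item $\chi,v \models \varphi_1 \Until \varphi_2$ iff there is $n$ with
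  $\chi,\pi_n \models \varphi_2$ and $\chi,\pi_i \models \varphi_1$ for all
  $i<n$;
\item $\chi,v \models \exists x\,\varphi$ iff $\chi[x \mapsto f],v \models
  \varphi$ for some strategy $f$;
\item $\chi,v \models (a,x)\varphi$ iff $\chi[a \mapsto \chi(x)],v \models
  \varphi$.
\end{itemize}
This is the semantics of~\cite{MMPV14}, stated on the tree of histories.

All agents are \emph{free} in $\X\varphi$ and $\varphi_1 \Until \varphi_2$. The
binding $(a,x)$ replaces a free agent $a$ by the free variable $x$, and $\exists
x$ binds $x$. A formula is \emph{agent-closed} if it has no free agent, and a
\emph{sentence} if it has no free variable either. A game satisfies a sentence if
its root does. We often use \emph{locality}: the truth of a formula at $v$
depends only on the strategies of its free agents and variables, restricted to
the subtree of $v$.

A \emph{profile} is a tuple $\bar y = (y_a)_{a \in Ag}$ of variables. Its
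\emph{binding prefix} $\bind{\bar y}$ is the sequence of all the bindings
$(a,y_a)$. A \emph{fresh} profile consists of distinct new variables. By choosing
their strategies, we can make it select any child at each node, independently of
the other nodes.

\smallskip\noindent\textbf{Fragments.}
A formula is \emph{prenex} if it has the form $\wp\psi$, where $\wp$ is a
sequence of quantifiers and the \emph{matrix} $\psi$ is quantifier-free. The
fragment \SLNG{} is given by
\[
  \varphi ::= p \mid \neg\varphi \mid \varphi \wedge \varphi \mid \X\varphi \mid
  \varphi \Until \varphi \mid \flat\varphi \mid \wp\varphi.
\]
Here $\flat$ is a binding prefix and, in $\wp\varphi$, the formula $\varphi$ is
agent-closed and $\wp$ quantifies exactly its free variables. We drop vacuous
quantifiers without mention. In \SLBG, the scope of each $\wp$ is a Boolean
combination of \emph{goals} $\flat\theta$, where $\theta$ is an LTL formula whose
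atoms are \SLBG{} sentences. We write $\Alt{k}$ for the fragment of \SLNG{} in
which each $\wp$ has at most $k$ alternations between $\exists$ and $\forall$.

A quantifier-free formula is \emph{normalised} if it is built from atoms by
Boolean connectives and the constructs $\flat\X\theta$ and $\flat(\theta_1 \Until
\theta_2)$. Every agent-closed quantifier-free formula has a normalised
equivalent. Indeed, each temporal operator in it lies in the scope of a binding
for every agent. It suffices to place the innermost such bindings directly in
front of the operator and to erase the original ones. The same holds when
sentences are treated as atoms. In particular, every prenex sentence has an
equivalent in \SLNG.

\smallskip\noindent\textbf{Comparing Logics.}
Two formulas are \emph{equivalent} if they agree at all nodes of all games under
all assignments. We write $L \le L'$ if every sentence of $L$ has an equivalent
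in $L'$, and derive $<$ and $\equiv$ from $\le$. These notions can be restricted
to a class of games.

\section{Quantifier Prefixes}
\label{sec:prenex}

This section compares \SL{} with \SLNG{} and \SLBG. We first show, in
Section~\ref{sec:mark}, how strategies can mark positions of a play. We then
derive the prenex normal form in Section~\ref{sec:move}, and treat Boolean goals
in Section~\ref{sec:bg}. Figure~\ref{fig:results} collects these results and
those of Section~\ref{sec:alt}.

\begin{figure}[htbp]
\centering\footnotesize
$\begin{array}{ll}
\text{Both classes:} & \SLBG < \SLNG \equiv \SL \\[3pt]
\text{Concurrent:} & \Alt{0} < \Alt{1} < \Alt{2} < \cdots \\[3pt]
\text{Turn-based:} & \Alt{0} < \Alt{1} \equiv \SL
\end{array}$
\caption{Expressive power over concurrent and turn-based games. The separations
in the last two rows use two agents, and those in the middle row use two atomic
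propositions.}
\label{fig:results}
\end{figure}

\subsection{Marking Positions with Strategies}
\label{sec:mark}

Fix a quantifier-free formula $\psi$ with $r$ occurrences of temporal operators,
and let $N = 2^r$. A \emph{corridor} is a finite path $v_0 \cdots v_n$ of nodes in
which every node but the last has exactly one child. A \emph{pattern} of $\psi$
on a finite path is the set of nodes of the path at which $\psi$ holds under one
assignment. Strategies have little influence on a corridor, whatever its length.

\begin{lemma}
\label{lem:patterns}
The formula $\psi$ has at most $N$ patterns on any corridor.
\end{lemma}
\begin{proof}
We use induction on $\psi$. An atom has one pattern, and negation preserves the
number of patterns. A pattern of $\theta_1 \wedge \theta_2$ is determined by a
pair of patterns of $\theta_1$ and $\theta_2$. Every pattern of $(a,x)\theta$ is
a pattern of $\theta$.

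All plays from a node of the corridor follow it up to its last node $v_n$. Hence
the pattern of $\X\theta$ under an assignment is determined by that of $\theta$
and by the truth value of $\X\theta$ at $v_n$. Likewise, the pattern of $\theta_1
\Until \theta_2$ is determined by those of $\theta_1$ and $\theta_2$ and by its
own truth value at $v_n$.
\end{proof}

So no finite set of quantifier-free formulas can single out every position of a
long corridor. We only mark the positions that $\psi$ distinguishes from all the
earlier ones.

\begin{definition}[Twins]
Two nodes are \emph{$\psi$-twins} if, under every assignment, $\psi$ has the same
truth value at both.
\end{definition}

By induction on the prefix $\wp$, the formula $\wp\psi$ also has the same truth
value at two $\psi$-twins under every assignment.

\begin{lemma}
\label{lem:mark}
One can compute a tuple $\bar z$ of fresh variables and a finite set $M(\psi)$ of
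quantifier-free formulas over $\bar z$, called \emph{markers}, with the following
property. Let $\pi$ be the play of an assignment $\chi$ from a node of any game,
and suppose that $\pi_n$ has no $\psi$-twin among $\pi_0,\ldots,\pi_{n-1}$. Then
$\chi$ can be modified on $\bar z$ so that some marker holds at $\pi_n$ and at no
$\pi_i$ with $i<n$.
\end{lemma}
\begin{proof}
A \emph{copy} of $\psi$ is obtained by renaming its variables to fresh ones and
placing the binding prefix of a fresh profile in front. For any assignment
$\chi'$, the variables of a copy can be set so that it holds exactly where $\psi$
holds under $\chi'$.

Take copies $\psi_1,\ldots,\psi_N,\psi_A,\psi_B,\psi_C,\psi_D$ with disjoint
variables, and fresh profiles $\bar u,\bar u',\bar w$. Let $\bar z$ list all
these variables, and put
\begin{align*}
  \delta &= \bind{\bar w}\F(\psi_C \oplus \psi_D), \\
  \beta_1 &= \psi_A \oplus \psi_B, \\
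  \beta_2 &= (\bind{\bar u}\X\delta) \oplus (\bind{\bar u'}\X\delta), \\
  \gamma &= \Glob\neg(\beta_1 \vee \beta_2).
\end{align*}
The markers are the formulas
\[
  \mu_j = \gamma \wedge \bigwedge_{1 \le i \le j} \psi_i \wedge
  \bigwedge_{j < i \le N} \neg\psi_i \qquad (0 \le j \le N).
\]
Changing $\bar z$ does not change the play. We can \emph{switch off} $\beta_1$,
that is, make it false everywhere, by giving equal strategies to the
corresponding variables of its two copies. We can switch off $\beta_2$ by giving
equal strategies to $\bar u$ and $\bar u'$.

We first find $m \le n$ and values for the variables of $\gamma$ such that:
\begin{enumerate}
\item[(i)] $\gamma$ holds at $\pi_i$ iff $i \ge m$;
\item[(ii)] $\psi$ has at most $N$ patterns on $\pi_m \cdots \pi_n$.
\end{enumerate}
Call a node \emph{sensitive} if $\psi$ is true there under one assignment and
false under another.

\emph{Case 1: the subtree of $\pi_n$ has no sensitive node.}
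Let $m$ be least such that no $\pi_i$ with $i \ge m$ is sensitive. Then $m \le
n$, and $\psi$ has a single pattern on $\pi_m \cdots \pi_n$. Switch off
$\beta_2$. If $m=0$, switch off $\beta_1$ too. Otherwise $\pi_{m-1}$ is
sensitive, and we make $\psi_A$ and $\psi_B$ disagree there. They necessarily
agree at all later positions, which gives~(i).

\emph{Case 2: the subtree of $\pi_n$ has a sensitive node $s$.}
Let $m$ be least such that $\pi_m \cdots \pi_n$ is a corridor. Then (ii) holds by
Lemma~\ref{lem:patterns}. Switch off $\beta_1$. If $m=0$, switch off $\beta_2$
too. Otherwise $\pi_{m-1}$ has a child $c \ne \pi_m$. Let $\bar w$ lead from
$\pi_m$ to $s$. Inside the subtree of $\pi_m$, set the variables of $\psi_C$ and
$\psi_D$ so that the two copies disagree at $s$. Outside that subtree, give their
corresponding variables equal values. By locality, $\delta$ is true at $\pi_m$
and false at $c$. Let $\bar u$ and $\bar u'$ select $\pi_m$ and $c$,
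respectively, at $\pi_{m-1}$, and let them coincide elsewhere. Then $\beta_2$
holds at $\pi_{m-1}$ only, which gives~(i).

Now let $\psi_1,\ldots,\psi_N$ realise all the patterns of $\psi$ on $\pi_m
\cdots \pi_n$, with repetitions if needed. Order them so that exactly the first
$j$ contain $\pi_n$. Then $\mu_j$ holds at $\pi_n$, and by~(i) it fails before
$\pi_m$. If $m \le i < n$, then $\pi_i$ is not a twin of $\pi_n$. Some pattern
therefore contains exactly one of these two nodes, and $\mu_j$ fails at $\pi_i$.
\end{proof}

\subsection{Full Logic versus Nested Goals}
\label{sec:move}

After renaming bound variables, quantifiers can be moved out of Boolean
connectives and bindings. They can be moved out of $\mathsf{X}$ as well, since
changing the value of a variable does not change the play. To treat the until
operator, we define
\begin{align*}
  \fm{first}(\mu,\theta) &= \neg\mu \Until (\mu \wedge \theta), \\
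  \fm{before}(\nu,\mu) &= \neg\mu \Until (\nu \wedge \neg\mu).
\end{align*}
The first formula says that $\mu$ holds somewhere on the play and that $\theta$
holds at the first such position. If $y$ does not occur in $\mu$, then neither
the existence nor the place of this position depends on $y$. Hence, for $Q \in
\{\exists,\forall\}$,
\begin{equation}
\label{eq:first}
  \fm{first}(\mu, Qy\,\theta) \equiv Qy\;\fm{first}(\mu,\theta).
\end{equation}

\begin{lemma}
\label{lem:until}
If $\varphi_1$ and $\varphi_2$ are prenex, then one can compute a prenex formula
equivalent to $\varphi_1 \Until \varphi_2$.
\end{lemma}
\begin{proof}
For $i=1,2$, let $\psi_i$ be the matrix of $\varphi_i$. Take the markers
$M(\psi_i)$ over disjoint tuples $\bar z_i$ of variables that occur in neither
$\varphi_1$ nor $\varphi_2$. We claim that $\varphi_1 \Until \varphi_2$ is
equivalent to
\begin{multline}
\label{eq:until}
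  \bigvee_{\mu \in M(\psi_2)} \exists \bar z_2 \Big( \fm{first}(\mu,\varphi_2)
  \wedge {} \\
  \bigwedge_{\nu \in M(\psi_1)} \forall \bar z_1 \big( \fm{before}(\nu,\mu) \to
  \fm{first}(\nu,\varphi_1) \big) \Big).
\end{multline}
Fix an assignment and a node, and let $\pi$ be the play. The values of $\bar z_1$
and $\bar z_2$ affect neither $\pi$ nor $\varphi_1,\varphi_2$.

Suppose that $\varphi_1 \Until \varphi_2$ holds, and let $\pi_n$ be the first
position satisfying $\varphi_2$. It has no earlier $\psi_2$-twin. By
Lemma~\ref{lem:mark}, we can choose $\mu$ and $\bar z_2$ so that $\pi_n$ is the
first position satisfying $\mu$. Whenever $\fm{before}(\nu,\mu)$ holds, the first
position satisfying $\nu$ precedes $\pi_n$, so $\varphi_1$ holds there.
Thus~\eqref{eq:until} holds.

Conversely, let $\mu$ and $\bar z_2$ witness~\eqref{eq:until}, and let $\pi_n$ be
the first position satisfying $\mu$. It satisfies $\varphi_2$. Suppose that
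$\varphi_1$ fails before $\pi_n$, for the first time at $\pi_i$. Then $\pi_i$ has
no earlier $\psi_1$-twin, so it is the first position satisfying some $\nu \in
M(\psi_1)$ for some value of $\bar z_1$. For this choice, $\fm{before}(\nu,\mu)$
is true and $\fm{first}(\nu,\varphi_1)$ is false, a contradiction.

This proves the claim. Markers are quantifier-free, so~\eqref{eq:first} and the
Boolean rules turn~\eqref{eq:until} into a prenex formula.
\end{proof}

None of these transformations introduces a free agent or a free variable. By
structural induction, we obtain the following result.

\begin{theorem}
\label{thm:prenex}
Every \SL{} formula can be effectively transformed into an equivalent prenex
formula, and every sentence into an equivalent prenex sentence.
\end{theorem}

Normalising the matrix of a prenex sentence yields a sentence of \SLNG.

\begin{corollary}
\label{cor:ng}
$\SLNG \equiv \SL$.
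\end{corollary}

\subsection{Nested Goals versus Boolean Goals}
\label{sec:bg}

Our markers bind agents to new strategies in the middle of a play. We now show
that such rebinding cannot be dispensed with.

Consider states $c_0,c_1,\ldots$ and $s$, all owned by one agent $a$, where only
$s$ is labelled by $p$. The states $s$ and $c_0$ are sinks, and $c_{n+1}$ has the
two successors $c_n$ and $s$. The part reachable from $c_n$ is a finite
turn-based game. Let $\bind{x}$ bind every agent to $x$, put $e = \bind{x}\X p$,
and let $\varphi_{\mathit{odd}}$ be the sentence
\[
  \exists x \exists y\; \bind{y} \big( \Glob\neg p \wedge e \wedge
  \Glob( (\exists z\,\bind{z}\X p) \to (e \oplus \X e)) \big).
\]
The only play from $c_n$ that avoids $p$ is $c_n \cdots c_1 c_0^\omega$. Along
it, $e$ is false at $c_0$ and can be chosen freely at the other positions. The
sentence requires $e$ to be true at $c_n$ and to alternate down to $c_0$. So it
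holds at $c_n$ iff $n$ is odd.

Call a sentence \emph{stable} if its truth value at $c_n$ is the same for all
sufficiently large $n$.

\begin{lemma}
\label{lem:stable}
Every \SLBG{} sentence is stable.
\end{lemma}
\begin{proof}
Atoms are stable, and Boolean connectives preserve stability. Consider $\wp\psi$,
where $\psi$ is a Boolean combination of goals $\flat_i\theta_i$. By induction,
the $\theta_i$ are LTL formulas over finitely many stable sentences.

The \emph{value} of a strategy is the vector of truth values of the $\theta_i$ on
the play from $c_n$ in which $a$ follows that strategy. The truth of $\psi$
depends only on the values of the strategies assigned to its variables. Hence the
truth of $\wp\psi$ depends only on the set of values that occur.

Label each state by the truth values of the stable sentences. There is $m$ such
that all $c_n$ with $n>m$ carry the same letter $\alpha$. Let $\sigma$ be the
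letter of $s$. For $n>m$, the plays from $c_n$ spell the words
$\alpha^i\sigma^\omega$ with $1 \le i \le n-m$, and the words $\alpha^{n-m}w$
where $w$ is spelt by a play from $c_m$. An LTL formula does not distinguish
$\alpha^i w$ from $\alpha^{i+1}w$ once $i$ exceeds its length
(cf.~\cite{Wol83}). The set of values is therefore eventually constant.
\end{proof}

Since $\varphi_{\mathit{odd}}$ belongs to $\Alt{0}$ and is not stable, we get the
following separation.

\begin{theorem}
\label{thm:bg}
$\SLBG < \SLNG$, already over finite turn-based games and for any number of
agents.
\end{theorem}

\section{Quantifier Alternation}
\label{sec:alt}

The translation behind Theorem~\ref{thm:prenex} may add alternations at each
until operator. We now ask how many are really needed. Sections~\ref{sec:store}
and~\ref{sec:collapse} show that one suffices over turn-based games, and
Section~\ref{sec:lower} gives the lower bounds.

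\subsection{Storing Labels in Strategies}
\label{sec:store}

Fix a prenex sentence $\varphi = \wp\psi$ with $\psi$ normalised, and let $\Phi$
be the set of normalised subformulas of $\psi$. The \emph{type} of a node under
an assignment is the set of formulas of $\Phi$ true there. The \emph{colour} of a
node is the set of formulas of $\Phi$ true there under all assignments. A node is
\emph{inert} if, at every node of its subtree, all children have the same colour.
Otherwise it is \emph{active}.

\begin{lemma}
\label{lem:inert}
Under every assignment, the type of an inert node is its colour.
\end{lemma}
\begin{proof}
Descendants of inert nodes are inert. We show, by induction on $\theta \in \Phi$,
that the truth of $\theta$ at inert nodes does not depend on the assignment.
Atoms and Boolean connectives are immediate. For $\flat\X\theta_1$, the induction
hypothesis says that $\theta_1$ holds at a child iff it belongs to its colour,
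and all children have the same colour.

Let $\theta = \flat(\theta_1 \Until \theta_2)$, and suppose that under some
assignment it is fulfilled within $n$ steps from an inert node $v$. We prove, by
induction on $n$, that $\theta$ belongs to the colour of $v$. This is clear if
$\theta_2$ holds at $v$. Otherwise $\theta_1$ holds at $v$, and $\theta$ is
fulfilled within $n-1$ steps from a child. Then $\theta$ belongs to the colour of
that child, hence of every child, and hence of $v$.
\end{proof}

The \emph{shade} of a node records its colour and whether it is active. A
\emph{switch} is a node with two children of different shades. A \emph{junction}
is an active node with at least two children. The definitions give the following
facts:
\begin{itemize}
\item every switch is a junction, and every active node has a switch in its
  subtree;
\item if an active node is not a switch, all its children are active;
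\item from every active node, a unique corridor leads to a junction, called its
  \emph{next junction} (possibly the node itself).
\end{itemize}

Call a formula \emph{flat} if it is built from $\Alt{0}$ sentences by Boolean
connectives, temporal operators, and binding prefixes. Membership of $\theta$ in
the colour is expressed by the universal closure of $\theta$. Using such closures
as atoms, an existential sentence says that two children differ in colour, and
another says that a node with this property is reachable. So activity is defined
by an $\Alt{0}$ sentence $\fm{act}$. There is then a flat formula $\fm{diff}(\bar
y,\bar y')$ saying that the children selected by $\bar y$ and $\bar y'$ have
different shades. We put
\begin{align*}
  \fm{sw} &= \exists \bar y\, \exists \bar y'\; \fm{diff}(\bar y,\bar y'), \\
  \fm{sig} &= \bind{\bar w}\,\fm{first}(\fm{sw},\fm{diff}(\bar s,\bar s')), \\
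  \fm{same}(\bar y,\bar y') &= \forall \bar w\,\forall \bar s\,\forall \bar s'\,
    \big( \neg\fm{diff}(\bar y,\bar y') \wedge {} \\
  &\qquad (\bind{\bar y}\X\fm{sig} \leftrightarrow \bind{\bar y'}\X\fm{sig})
    \big).
\end{align*}
The sentence $\fm{sw}$ defines the switches. The signal $\fm{sig}$ is false at
inert nodes. At an active node, it can be given either truth value by choices
made inside the subtree of that node. Therefore $\fm{same}(\bar y,\bar y')$ holds
iff the two selected children are equal, or are both inert and of the same
colour.

It follows that $\fm{jn} = \neg\forall\bar y\,\forall\bar y'\,\fm{same}(\bar
y,\bar y')$ defines the junctions. In a turn-based game, an agent $a$ owns a
junction iff $\forall\bar y\,\forall\bar y'\,\fm{same}(\bar y,\bar y')$ holds
there after $y'_a$ is identified with $y_a$. Both tests are $\Alt{0}$ sentences,
and so is the existence of an inert child of a given colour.

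Unlike the nodes of a corridor, junctions can all be labelled at once.

\begin{lemma}
\label{lem:store}
For every finite non-empty set $L$, there are agent-closed flat formulas
$\fm{lab}_l(\bar z)$, $l \in L$, such that in every game:
\begin{enumerate}
\item under each assignment, each junction satisfies exactly one $\fm{lab}_l$;
\item every map from the junctions to $L$ arises in this way from some value of
  $\bar z$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to store one bit per junction, since several independent bits can be
mapped onto $L$. With fresh profiles, we use the formula
\[
  (\fm{sw} \wedge \fm{diff}(\bar y,\bar y')) \vee
  (\neg\fm{sw} \wedge \bind{\bar u}\X\fm{sig}).
\]
At switches, its value is chosen freely through $\bar y$ and $\bar y'$.

At each active node that is not a switch, let $\bar w$ select a child on a
shortest path to a switch. At each junction $v$ that is not a switch, let $\bar
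u$ select a different child, which is active too. Let $f(v)$ be the first switch
on the play of $\bar w$ from that child. The bit at $v$ is then the value of
$\fm{diff}(\bar s,\bar s')$ at $f(v)$. So it remains to show that $f$ is
injective.

Suppose that $f(v)=f(v')$ with $v \ne v'$. Both nodes are proper ancestors of
$f(v)$, say with $v$ above $v'$. The path from $v$ to $f(v)$ leaves $v'$ through
the child selected by $\bar w$. But $f(v')$ lies in the subtree of the child of
$v'$ selected by $\bar u$, a contradiction.
\end{proof}

\subsection{Collapse over Turn-Based Games}
\label{sec:collapse}

At a node with a single child, the type is determined by the label $\lambda$ of
the node and the type $t$ of the child. Explicitly, for any $t \subseteq \Phi$,
let $T_\lambda(t) \subseteq \Phi$ be the set that agrees with $\lambda$ on atoms,
respects the Boolean connectives, and contains:
\begin{itemize}
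\item $\flat\X\theta_1$ iff $\theta_1 \in t$;
\item $\theta = \flat(\theta_1 \Until \theta_2)$ iff $\theta_2 \in T_\lambda(t)$,
  or both $\theta_1 \in T_\lambda(t)$ and $\theta \in t$.
\end{itemize}
Let $v_0 \cdots v_n$ be the corridor from an active node to its next junction,
with labels $\lambda_0,\ldots,\lambda_n$. The \emph{transfer function} of $v_0$
is $T_{\lambda_0} \circ \cdots \circ T_{\lambda_{n-1}}$. It maps the type of
$v_n$ to that of $v_0$.

Transfer functions are definable by flat formulas. For $t \subseteq \Phi$, let
$[\theta \in t]$ be the corresponding truth constant, and put
\[
  \theta^t = (\fm{jn} \wedge [\theta \in t]) \vee
  (\neg\fm{jn} \wedge \hat\theta).
\]
Here $\hat\theta$ is $p$, $\neg\theta_1^t$, $\theta_1^t \wedge \theta_2^t$, or
$\X\theta_1^t$, when $\theta$ is $p$, $\neg\theta_1$, $\theta_1 \wedge \theta_2$,
or $\flat\X\theta_1$, respectively. For $\theta = \flat(\theta_1 \Until
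\theta_2)$, it is
\[
  (\neg\fm{jn} \wedge \theta_1^t) \Until
  \big( (\neg\fm{jn} \wedge \theta_2^t) \vee (\fm{jn} \wedge [\theta \in t])
  \big).
\]
By induction on $\theta$, at an active node with transfer function $h$, the
formula $\theta^t$ holds iff $\theta \in h(t)$, whatever the assignment.

Consider now a turn-based game with an active root. Its \emph{reduced tree} has
the junctions as nodes. Its root is the next junction of the root of the game,
and the children of a junction are the next junctions of its active children.
Each junction $b$ thus comes from a unique node, its \emph{entry}, which is the
root of the game or a child of a junction. The label of $b$ in the reduced tree
consists of its label in the game, its owner, the set of colours of its inert
children, and the transfer function $h_b$ of its entry. There are finitely many
such labels. The following lemma is proved in the appendix.

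\begin{lemma}
\label{lem:mso}
One can compute an MSO sentence $\varphi^R$ such that a turn-based game with an
active root satisfies $\varphi$ iff its reduced tree satisfies $\varphi^R$.
\end{lemma}

We use the following automata on unordered trees of arbitrary degree, possibly
with leaves. An automaton has finitely many states, each with a priority, an
initial state, and finitely many transitions $(q,\sigma,q_1 \cdots q_k,P)$. Here
$\sigma$ is a label, $k \ge 0$, and $P$ is a set of states. A \emph{run} assigns
to each node a transition, whose first component is the state of the node. It
must satisfy two conditions:
\begin{itemize}
\item the root has the initial state;
\item a node with transition $(q,\sigma,q_1 \cdots q_k,P)$ has label $\sigma$,
  has $k$ distinct children with states $q_1,\ldots,q_k$, and all its other
  children have states in $P$.
\end{itemize}
The run is \emph{accepting} if every infinite branch satisfies the parity
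condition.

\begin{proposition}[Walukiewicz~\cite{Wal02}]
\label{prop:aut}
For every MSO sentence on labelled unordered trees, one can compute an automaton
that has an accepting run on exactly the trees satisfying the sentence.
\end{proposition}

By storing a run on the junctions, we obtain the collapse.

\begin{theorem}
\label{thm:collapse}
Over turn-based games, $\Alt{1} \equiv \SL$, and the translation is effective.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:prenex}, it suffices to translate $\varphi = \wp\psi$. Take
an automaton for $\varphi^R$, and let $K$ bound the numbers $k$ in its
transitions. Apply Lemma~\ref{lem:store} to store, through $\bar z$, a transition
and an index in $\{0,\ldots,K\}$ at each junction. We say that an active node
\emph{reads} the data stored at its next junction. This is expressed by the flat
formulas $\fm{first}(\fm{jn},\fm{lab}_l)$. An active node is \emph{correct} if
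its transfer function is the one appearing in the transition that it reads. This
is flat too.

Take fresh profiles $\bar x_1,\ldots,\bar x_K$, and let $\eta$ be the conjunction
of the following conditions.
\begin{enumerate}
\item The root is correct and reads the initial state.
\item At every junction, if $(q,\sigma,q_1 \cdots q_k,P)$ is stored there, then:
  \begin{enumerate}
  \item its label, its owner, and the colours of its inert children are those
    listed in $\sigma$;
  \item for $1 \le i \le k$, the profile $\bar x_i$ selects an active child that
    reads the state $q_i$ and the index $i$;
  \item for every profile $\bar y$ selecting an active child, that child is
    correct, and either it reads a state in $P$ or $\fm{same}(\bar y,\bar x_i)$
    holds for some $1 \le i \le k$.
  \end{enumerate}
\item On every play with infinitely many junctions, the stored states satisfy
  the parity condition.
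\end{enumerate}
Condition~1 is evaluated under the binding prefix of a universally quantified
profile. Condition~2 has the form $\forall\bar v\;\bind{\bar v}\Glob(\fm{jn} \to
\cdots)$, and Condition~3 has the form $\forall\bar v\;\bind{\bar v}\theta$ with
$\theta$ flat. Outside the $\Alt{0}$ subsentences, all quantifiers of $\eta$ are
universal, including those of $\fm{same}$. They occur only under conjunctions,
disjunctions, bindings, and $\mathsf{G}$, so they can be renamed apart and moved
to the front. Hence $\varphi' = \exists\bar z\,\exists\bar x_1 \cdots \exists\bar
x_K\;\eta$ can be written in $\Alt{1}$.

Suppose that the root is active. If $\varphi'$ holds, then Conditions~1, 2a,
and~2c ensure that each stored transition carries the true label of its junction
in the reduced tree. The children in Condition~2b are distinct, because they read
distinct indices. By Condition~2c, all other active children read states in $P$.
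The infinite branches of the reduced tree correspond to the plays with infinitely
many junctions. So the stored transitions form an accepting run.

Conversely, take an accepting run. At each junction, give the indices
$1,\ldots,k$ to the $k$ distinguished children in the reduced tree, and let $\bar
x_i$ select the entry of the $i$-th one. Give the index $0$ to all remaining
junctions. By Lemma~\ref{lem:store}, some value of $\bar z$ stores the run
together with these indices, and then $\eta$ holds.

By Lemma~\ref{lem:mso} and Proposition~\ref{prop:aut}, $\varphi$ and $\varphi'$
thus agree when the root is active. When the root is inert, $\varphi$ agrees with
the universal closure $\psi^\forall$ of $\psi$, by Lemma~\ref{lem:inert}. The
required sentence is $(\fm{act} \wedge \varphi') \vee (\neg\fm{act} \wedge
\psi^\forall)$.
\end{proof}

\subsection{Lower Bounds}
\label{sec:lower}

In this section there are two agents, $a$ and $b$. The sentence $\exists x\,
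\forall y\,(a,x)(b,y)\F p$ evaluates a Boolean formula presented as a turn-based
game. On balanced trees, by contrast, sentences without alternation are computed
by small circuits of bounded depth. This yields the following result, proved in
the appendix.

\begin{theorem}
\label{thm:zero}
$\Alt{0} < \Alt{1}$, already over finite turn-based games.
\end{theorem}

In a concurrent game, a single transition can encode a word. Let $p,q \in AP$.
For $w \in \{0,1\}^+$, let $G_w$ be the game whose actions are the positions of
$w$, with an unlabelled initial state and one sink for each subset of $\{p,q\}$.
When $a$ plays $i$ and $b$ plays $j$, the game moves from the initial state to
the sink that satisfies $p$ iff $i<j$, and $q$ iff $w_i=1$.

Let $B\Sigma_k$ denote the Boolean combinations of prenex first-order sentences
on words, with order and letter predicates, that have at most $k$ quantifier
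blocks.

\begin{lemma}
\label{lem:words}
A language $L \subseteq \{0,1\}^+$ has the form $\{w \mid G_w \models \varphi\}$
for a sentence $\varphi$ of $\Alt{k}$ iff it is definable in $B\Sigma_{k+1}$.
\end{lemma}
\begin{proof}
Only the action of a strategy at the root matters, so strategy variables behave
as position variables. The atom $x<y$ is expressed by $(a,x)(b,y)\X p$, the atom
``$x$ carries $1$'' by $(a,x)(b,x)\X q$, and equality through the order. This
gives one direction.

For the other, we use induction on sentences. At a sink, the truth value of a
formula depends neither on $w$ nor on the assignment. Consider $\wp\theta$, with
$\theta$ normalised over its maximal subsentences. Unfold each temporal operator
once. At the root, $\theta$ becomes a Boolean combination of those subsentences
and of statements ``the profile $\bar y$ selects the sink $s$''. The latter are
quantifier-free conditions on $w$. A case distinction on the truth values of the
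subsentences now gives a $B\Sigma_{k+1}$ sentence.
\end{proof}

Over a two-letter alphabet, $B\Sigma_{k+1}$ defines more languages than
$B\Sigma_k$ for every $k$. This is the strictness of the Straubing--Th\'erien
hierarchy, which goes back to~\cite{BK78,Tho82}; see~\cite{PZ19} for a proof and
for the correspondence with logic. Lemma~\ref{lem:words} thus gives our last
result.

\begin{theorem}
\label{thm:strict}
For every $k$, $\Alt{k} < \Alt{k+1}$, already over finite concurrent games with
two agents and five states.
\end{theorem}

\section{Discussion}

We have determined the two upper inclusions in the chain of fragments of \SL.
Quantifying in the middle of a play adds no expressive power to a single initial
prefix, whereas changing strategies in the middle of a play does. We have also
shown that the alternation hierarchy is infinite only because of concurrency. It
is strict on games with a single concurrent move, and it stops at one alternation
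on turn-based games.

The normal form is expensive. Each use of Lemma~\ref{lem:until} may cost an
exponential, so the translation is non-elementary. We do not know whether this
can be avoided, that is, how much more succinct \SL{} is than \SLNG. Our markers
also alter a strategy at a single history, which requires perfect recall and
perfect information. The proofs therefore say nothing about memoryless or
observation-based strategies.

\appendix[Deferred Proofs of Section~\ref{sec:alt}]

\begin{proof}[Proof of Lemma~\ref{lem:mso}]
Given a strategy $f$ and a junction $b$, consider the child reached when the
owner of $b$ plays $f(b)$. The \emph{record} of $f$ at $b$ is the next junction
of this child if it is active, and its colour otherwise.

The records of $f$ at all junctions are coded by a tuple of subsets of the
reduced tree: the set of recorded junctions and, for each colour, the set of
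junctions at which that colour is recorded. A tuple codes the records of some
strategy iff it omits the root from the first set and gives each junction exactly
one option, among its children in the reduced tree and the colours listed in its
label. This condition is definable in MSO. We replace each quantifier of $\wp$ by
a quantifier over such tuples.

It remains to define, from the records of the variables, the set $S_\theta$ of
junctions satisfying $\theta$, for each $\theta \in \Phi$. We use induction on
$\theta$. Atoms and Boolean connectives are immediate. Note that whether $\theta
\in h_c(t)$ depends only on which subformulas of $\theta$ belong to $t$.

Let $\theta$ begin with a binding prefix $\flat$. At a junction $b$, the next
step of the play is described by the record of the variable that $\flat$ binds to
the owner of $b$. If the record is a colour, this colour is the type of the
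selected child, by Lemma~\ref{lem:inert}. If it is a junction $c$, the type of
the selected child is the image under $h_c$ of the type of $c$. This defines
$S_\theta$ for $\theta = \flat\X\theta_1$.

Let $\theta = \flat(\theta_1 \Until \theta_2)$, and let $t_c$ be the set of
proper normalised subformulas of $\theta$ true at $c$, which is already defined.
On the nodes from the entry of $c$ up to, but excluding, $c$, there are three
possibilities:
\begin{itemize}
\item if $\theta \in h_c(t_c)$, the until is fulfilled on them;
\item if $\theta \notin h_c(t_c \cup \{\theta\})$, it is violated on them;
\item otherwise they all satisfy $\theta_1 \wedge \neg\theta_2$, and we call $c$
  \emph{passable}.
\end{itemize}
Hence $S_\theta$ is the least set that contains $S_{\theta_2}$ and contains every
$b \in S_{\theta_1}$ whose record is one of the following: a colour containing
$\theta$, a junction $c$ with $\theta \in h_c(t_c)$, or a passable junction in
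$S_\theta$. This least set is definable in MSO.

Finally, let $b_0$ be the root of the reduced tree. The matrix $\psi$ holds at
the root of the game iff $\psi \in h_{b_0}(\{\theta \mid b_0 \in S_\theta\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Consider games whose states form a complete binary tree of depth $2n$. The levels
are owned alternately by $a$ and $b$, starting with $a$. The leaves are sinks,
and only they may be labelled by $p$. We view their labels as $4^n$ input bits.

We claim that, for each $\Alt{0}$ sentence, its truth values at all states are
computed by unbounded fan-in Boolean circuits of constant depth and size
$2^{n^{O(1)}}$. We use induction on the sentence. By duality, it suffices to
treat $\exists\bar x\,\theta$, where $\theta$ is normalised over its maximal
subsentences. Regard the truth values of these subsentences at the states as
$O(4^n)$ Boolean variables.

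Fix a state and an assignment. A play visits at most $2n+1$ states, and once it
reaches a sink, all formulas keep their truth values. By induction on $\theta$,
its value therefore depends on only $n^{O(1)}$ of the Boolean variables. So it
has a disjunctive normal form with terms of length $n^{O(1)}$. The disjunction
over all assignments is again such a normal form, and it has at most
$2^{n^{O(1)}}$ distinct terms. Composing it with the circuits for the
subsentences proves the claim.

On these games, $\exists x\,\forall y\,(a,x)(b,y)\F p$ computes the alternating
OR--AND formula of depth $2n$. The parity of two bits and its negation are both
disjunctions of two conjunctions of two literals. By placing literals at the
leaves, this formula thus computes the parity of $m=2^n$ bits. Circuits of depth
$d \ge 2$ for that function have size $2^{\Omega(m^{1/(d-1)})}$~\cite{Has86},
which exceeds $2^{n^{O(1)}}$ for large $n$. So the sentence has no equivalent in
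$\Alt{0}$.
\end{proof}

\end{document}
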